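\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}[1]{\mathbb{Q}(\sqrt{#1})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\qf}[1]{\langle #1 \rangle}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Case}[1]{\medskip\noindent{\bf Case #1.}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Rmk}{Remark}

\title[A short proof of the Hermitian fifteen theorem]
{A Short Proof of the Fifteen Theorem for Universal Hermitian Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{universal Hermitian lattice, ternary quadratic form}
\subjclass[2020]{Primary 11E39; Secondary 11E20, 11E25}

\begin{document}

\begin{abstract}
B. M. Kim, J. Y. Kim and P.-S. Park proved that a positive definite integral Hermitian
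lattice over an imaginary quadratic field is universal once it represents
1, 2, 3, 5, 6, 7, 10, 13, 14 and 15, and they gave a smaller set of critical numbers for each
field. We deduce both statements from known results on classical quadratic forms and binary
Hermitian lattices. The deduction does not enumerate Hermitian escalations, does not use the
290-theorem, and can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

A positive definite form is \emph{universal} if every positive integer is one of its values.
The oldest example is Lagrange's sum of four squares, and the diagonal quaternary examples
were determined by Ramanujan \cite{Ra} and Dickson \cite{D27}. For \emph{classical} forms,
those with an integral Gram matrix, the fifteen theorem of Conway and Schneeberger \cite{Co}
reduces universality to the representation of the nine numbers in
\[
    S=\{1,2,3,5,6,7,10,14,15\}.
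\]
Bhargava \cite{Bh} published a proof by escalation. The criterion for all integer-valued
forms is the 290-theorem of Bhargava and Hanke \cite{BH}, which rests on very large
computations. For recent work on such criteria over real quadratic fields, see \cite{KR}.

Over imaginary quadratic fields $\Q{-m}$, the universal binary Hermitian lattices were found
by Earnest and Khosravani \cite{EK}, Iwabuchi \cite{Iw}, and J.-H. Kim and Park \cite{KP}.
Shorter proofs of their universality are due to Kominers \cite{Ko}, who applied the
290-theorem, and to Park \cite{Pa}, who used genera of ternary forms. For lattices of
arbitrary rank, B. M. Kim, J. Y. Kim and Park \cite{KKP} showed that it suffices to represent
$S\cup\{13\}$, and they gave a set of critical numbers for each $m$.

The difficulty lies in the case $m\equiv3\pmod4$, where the underlying quadratic form is not
classical. The proof in \cite{KKP} forms the Hermitian escalations of nine ternary lattices,
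field by field up to $m=223$, and tests each of them on the integers below a bound between $m$
and $4m$. One more lattice, over $\Q{-39}$, is tested up to $1404$. As noted in \cite{KKP,Ko},
the 290-theorem may be used instead, but the escalations must then still be tested on its
critical numbers.

In this paper we remove that enumeration. Apart from a few small configurations, our lattice
contains a classical ternary escalator $T$ and a vector $v$ whose norm is the first number
missed by $T$. If $T+\Z v$ is classical, Bhargava's result applies. If it is not, let $w$ be a
shortest vector of $v+T$. Either $m$ is small, and the first number missed by the lattice is
less than $m$, or the coset $2w+T$ shows that this number is less than four times the norm of
$w$. The point is that $2w$ has integral inner products with $T$, so the norms in $2w+T$ can be
read from known ternary forms. The few numbers that survive are nearly all found in $w+T$.
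Both cosets depend only on the real parts of the inner products, so all fields are treated
together.

From \cite{KKP} we keep the first steps of the escalation, the subtraction of multiples of $m$,
and, for $m=39$, the use of a ternary genus of two classes together with multiplication by $2$
(compare also \cite{Pa}). Completing squares to pass from a coset to a form in Dickson's
tables is a standard device; see for example \cite{Su}. The new ingredients are the use of the
two cosets and, for $m=39$, an orthogonal splitting that replaces the test up to $1404$. Like
\cite{KKP}, we take the classical case and the universal binary lattices as known. The results
are Theorem \ref{thm} and Corollary \ref{cor} below. We do not consider the minimal ranks of
universal lattices, which are also studied in \cite{KKP}.

\section{Preliminaries}

Let $m$ be a positive square-free integer, $\calO$ the ring of integers of $\Q{-m}$, and
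$N(\alpha)=\alpha\conj\alpha$. A \emph{Hermitian lattice} $L$ is a finitely generated
$\calO$-module, not necessarily free, in a positive definite Hermitian space, with
$H(L,L)\subset\calO$. We take $H$ linear in the first variable and put $H(x)=H(x,x)$ and
$B=\Re H$. We write $r\to L$ if $r=H(x)$ for some $x\in L$, allowing $r=0$. The \emph{truant} of
a lattice is the least positive integer that it misses. A vector $e_1$ of norm $1$ splits $L$
as $\calO e_1\perp M$, so the values of $L$ are the numbers $N(\alpha)+h$ with $h\to M$.

Call a $\Z$-submodule $\Lambda$ of $L$ \emph{real} if $H(\Lambda,\Lambda)\subset\Z$. Quadratic
$\Z$-lattices carry a subscript $\Z$. For $x,y$ in a real $\Lambda$ we have
$H(x+\sqrt{-m}\,y)=H(x)+mH(y)$. Hence
\begin{equation}\label{sub}
    k\to\Lambda \ \text{ and }\ r-km\to\Lambda \quad\Longrightarrow\quad r\to L .
\end{equation}
If $m\not\equiv3\pmod4$, then $(L,B)$ is a classical $\Z$-lattice. If $m\equiv3\pmod4$, put
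\[
    \omega=\frac{1+\sqrt{-m}}2,\qquad q=\frac{m+1}4,\qquad\text{so that}\quad
    N(x+\omega)=x(x+1)+q \quad (x\in\Z).
\]
Every non-real element of $\calO$ then has norm at least $q$, and the Cauchy--Schwarz
inequality gives
\begin{equation}\label{cs}
    H(x,y)\notin\Z \quad\Longrightarrow\quad q\le H(x)H(y).
\end{equation}

Table \ref{dickson} lists exactly the positive integers missed by some diagonal forms
\cite[pp.~112--113]{D39}. We also use the theorem of Gauss that a positive integer
$\equiv1\pmod4$ is a sum of three squares without a common factor.

\begin{table}[ht]
\begin{tabular}{l|l||l|l}\hline
form & integers missed & form & integers missed\\ \hline
$\qf{1,1,1}_\Z$, $\qf{1,2,2}_\Z$ & $4^i(8j+7)$ & $\qf{1,2,6}_\Z$ & $4^i(8j+5)$\\
$\qf{1,1,3}_\Z$ & $9^i(9j+6)$ & $\qf{1,2,8}_\Z$ & $8j+5$, $4^i(8j+7)$\\
$\qf{1,2,3}_\Z$ & $4^i(16j+10)$ & $\qf{1,3,6}_\Z$ & $3j+2$, $4^i(16j+14)$\\
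$\qf{1,2,4}_\Z$ & $4^i(16j+14)$ & $\qf{1,4,8}_\Z$ & $4j+2$, $4j+3$, $4^i(16j+14)$\\
$\qf{1,2,5}_\Z$ & $25^i(25j\pm10)$ & $\qf{1,5,10}_\Z$ & $25^i(5j\pm2)$\\ \hline
\end{tabular}
\vspace{1ex}
\caption{Regular diagonal forms}\label{dickson}
\end{table}

Consider the $\Z$-lattice with basis $e_1,e_2,e_3$ and form $x^2+2y^2+2\eps yz+az^2$. We call it
$T_a$ if $\eps=0$ and $T_a'$ if $\eps=1$. We need six of these:
\begin{equation}\label{six}
\begin{array}{c|cccccc}
    T & T_2 & T_3 & T_4 & T_5 & T_4' & T_5'\\ \hline
    \text{truant } t & 7 & 10 & 14 & 10 & 7 & 7
\end{array}
\end{equation}
The form of $T_5'$ is $x^2+(y+2z)^2+(y-z)^2$, so
\begin{equation}\label{cubic}
    T_5'\cong\{(X,Y,Z)\in\Z^3: Y\equiv Z \bmod 3\}.
\end{equation}
Of any three integers, two agree modulo $3$ up to sign. Thus $T_5'$, like $T_2$, misses exactly
the numbers $4^i(8j+7)$.

We quote four further results.

\smallskip
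\noindent{\bf (A)} (\cite{Bh}) A classical positive definite $\Z$-lattice that represents $S$ is
universal. Every quaternary escalator represents all positive integers, with the possible
exception of $10$ or $15$. The quaternary escalators include all classical positive definite
lattices $T+\Z v$, where $T$ is $\qf{1,1,3}_\Z$ or one of the lattices \eqref{six} and the norm
of $v$ is the truant of $T$.

\smallskip
\noindent{\bf (B)} (\cite{EK,Iw,KP}; short proofs in \cite{Pa}) The Hermitian lattice $\qf{1,h}$
is universal for $h\le3$ if $m=1,7$, for $h\le5$ if $m=2$, for $h\le2$ if $m=3,11$, and for
$h=2$ if $m=5,19$. For $m=15,23,31$, the binary lattice with generators of Gram matrix
$\qf1\perp\left(\begin{smallmatrix}2&\omega\\ \conj\omega&q/2\end{smallmatrix}\right)$ is
universal, and so is its conjugate.

\smallskip
\noindent{\bf (C)} (\cite{BI}) The forms $x^2+8y^2+4yz+20z^2$ and $4x^2+5y^2+9z^2+4xz+2yz$
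represent all the classes of one genus.

\smallskip
\noindent{\bf (D)} (\cite{Ka}; see also \cite{Bh}) A positive integer missed by $T_4'$ is either
congruent to $7$ or $10$ modulo $12$, or of the form $7^{2i+1}r$ with $r\equiv3,5,6\pmod7$.

\smallskip
It follows from (D) that the positive integers up to $165$ missed by $T_4'$ lie in
\[
    E=\{7,10,21,35,42,70,79,84,91,119,130,133,140\}.
\]
Indeed, every other number $\equiv7,10\pmod{12}$ in this range is a square plus one of the
values $18,22,46,58,106,142,154$ of $2y^2+2yz+4z^2$.

\section{Main results}

Let $m\equiv3\pmod4$ and $m\ge15$. Let $L$ be a Hermitian lattice that represents $S$, and also
$13$ if $m=39$. We show that $L$ is universal. Suppose that it is not, and let $n$ be its
truant. Then $n$ is square-free, $n\notin S$, and every $\Z$-submodule of $L$ misses $n$. Write
$L=\calO e_1\perp M$. Note that $2$ and $3$ are not norms from $\calO$.

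\Case{I} $2\not\to M$. Since $2\to L$, we have $L\cong\qf{1,1}\perp K$, where $K$ misses $1$ and
$2$. Since $3\to L$, we get $3\to K$. So $L$ contains a real $T\cong\qf{1,1,3}_\Z$, and therefore
$n\equiv6\pmod9$ and $n\ge33$. Take $v\in L$ of norm $6$. By (A), $T+\Z v$ is not real, so
$m\le71$ by \eqref{cs}.

If $m=39$, then $n-m\equiv3\pmod9$, so $n<39$ by \eqref{sub}. Otherwise $4n-2m$ is prime to $3$
or, for $m=15,51$, congruent to $3$ modulo $9$. If it is positive, it equals $X^2+Y^2+3Z^2$.
Reduction modulo $4$ shows that $X,Y$ are odd and $Z$ is even, and then
\[
    n=N\Big(\frac{X+\sqrt{-m}}2\Big)+N\Big(\frac{Y+\sqrt{-m}}2\Big)+3\Big(\frac Z2\Big)^2\to L.
\]
This leaves $n=33$ with $m=39$, $67$ or $71$. But in these fields $33$ equals $N(4+\omega)+3$,
$N(\omega)+4^2$ and $N(3+\omega)+3$, respectively.

\medskip
From now on $M$ contains a vector $e_2$ of norm $2$. By (B) we have $m\ne19$, so $5$ is not a
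norm from $\calO$. Since $5\to L$, there is $v'\in M$ of norm $1$, $4$ or $5$. If $H(v',e_2)$ is
real, then $\Z e_2+\Z v'$ has determinant $1,2,4,6,7,8,9$ or $10$. In the first two cases we
replace $v'$ by $2v'$. A binary lattice of determinant $2a-\eps$ containing $e_2$ has the form
$2y^2+2\eps yz+az^2$, so $L$ contains a real copy of one of the lattices \eqref{six}. This is
Case III below.

\Case{II} $H(v',e_2)$ is not real. Its norm is at most $10<m$, so it equals
$(k\pm\sqrt{-m})/2$ with $k$ odd. Hence some $e_3\in\pm v'+\Z e_2$ has norm $h\le5$ and
$\gamma=H(e_3,e_2)\in\{\omega,\conj\omega\}$. The vector $g=2e_3-\gamma e_2$ is orthogonal to
$e_1$ and $e_2$, and
\[
    H(g)=2D,\qquad D=2h-q\ge0 .
\]
Thus $q\in\{4,6,8,9,10\}$ and $D\in\{0,1,2,4,6\}$. If $D=1$ or $2$, then $e_1,e_2,g$ span $T_2$
or $T_4$, and we are again in Case III.

\Case{II-1} $D=4$, so $m=15$ or $23$. Here $L$ contains a real $\qf{1,2,8}_\Z$, so $n\equiv5$ or
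$7\pmod8$. If $n\equiv5$, then $n-m\equiv6\pmod8$, so $n<m$ and $n=13$ or $21$. But $6$ is a norm
from $\calO$, and $13=1+2\cdot6$, $21=9+2\cdot6$. If $n\equiv7$, then $n\ge23\ge m$, and
$n-2m\equiv1\pmod8$ gives $n<2m$. So $n-m\in\{0,8,16\}$, and $n\to L$ by \eqref{sub}.

\Case{II-2} $D=6$, so $m=15$ and $h=5$. The vectors $2e_1,e_2,g$ span a real $\qf{4,2,12}_\Z$.
If $n$ is even, the entry $\qf{1,2,6}_\Z$ of Table \ref{dickson} gives $n/2\equiv5\pmod8$. Then
$(n-30)/2\equiv6\pmod8$, so $n<30$ by \eqref{sub}. Thus $n=26=N(2+2\omega)+2\to L$.

So $n$ is odd. The vectors $e_1$, $e_3$, $\gamma e_2-e_3$ span a real lattice $\Lambda$ with form
\[
    x^2+5y^2-2yz+5z^2=x^2+2(y+z)^2+3(y-z)^2 .
\]
It represents $X^2+2Y^2+3Z^2$ whenever $Y\equiv Z\pmod2$. Hence it represents $6$, all positive
integers $\equiv1\pmod4$, and four times every value of $\qf{1,2,3}_\Z$. So $n\equiv3\pmod4$, and
$n\ge19$ because $11=9+2$. Now \eqref{sub} with $k=6$ gives $n<90$, and with $k=1$ it gives
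$(n-15)/4=10$. But $55=7^2+H(e_3-e_2)$.

\Case{II-3} $D=0$. By (B) only $m=39$ is possible. Here $2e_3=\gamma e_2$, and
$J=\calO e_2+\calO e_3$ equals $\Z e_2+\Z e_3$, with form $\varphi(y,z)=2y^2+yz+5z^2$. Put
$L_0=\calO e_1\perp J$.

We claim that $L_0$ represents every positive integer $r$ prime to $13$. We have
$2N(\alpha)=H(\alpha e_2)$, and $2H(x)=N(H(x,e_2))$ for $x\in J$. So the values of $L_0$ are closed
under doubling, and we may take $r$ odd. The form $x^2+\varphi(y,z)$ represents both forms in
(C), since they are $x^2+\varphi(2y,2z)$ and $(2x+z)^2+\varphi(2z,y)$. The first of them locally
represents every positive integer $\equiv0,1\pmod4$ that is prime to $13$: the form $\varphi$ is
equivalent to $yz$ over $\Z_2$, and $x^2+8y^2$ represents all of $\Z_3$ and all units of
$\Z_{13}$. So $x^2+\varphi(y,z)$ represents all these integers. Adding $\sqrt{-39}\,e_1$ covers
$r\equiv3\pmod4$ for $r>39$. Each of $3,7,\dots,35$ is a square plus one of the values
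$2,6,11,15,18,26$ of $\varphi$, except for $23=N(1+\omega)+11$. This proves the claim, and so
$n=13r$ with $13\nmid r$.

Next, $J$ splits $L$. Indeed, let $\lambda e_2$ be the orthogonal projection of $x\in L$ to the
line of $e_2$. Then $2\lambda=H(x,e_2)$ and $\lambda\conj\gamma=H(x,e_3)$ lie in $\calO$, and
$\gamma+\conj\gamma=1$ gives $\lambda e_2=\lambda\conj\gamma e_2+2\lambda e_3\in J$. Thus
$L=L_0\perp K$. Up to $13$, the values of $N$ are $0,1,4,9,10,12$ and those of $\varphi$ are
$0,2,5,6,8,11$. So $13\not\to L_0$, and $K$ represents some $k$ with $1\le k\le13$. If $k<13$,
then $n-k\to L_0$ by the claim. If $k=13$, write $r=N(\alpha)+\varphi(y,z)$. Then
\[
    n=13N(\alpha)+\varphi(3y+4z,\,y-3z)\to K\perp J .
\]
In both cases $n\to L$.

\Case{III} $L$ contains a real copy $T=\Z e_1+\Z e_2+\Z e_3$ of one of the lattices
\eqref{six}. Let $t$ be the truant of $T$. We begin with two observations.

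\smallskip
(a) \emph{If $T=T_3$ and $8\le q\le23$, then $26\to L$.} Indeed, $x(x+1)+2y^2$ takes the values
$0,2,4,\dots,14$ and $18$. Adding $0$, $3$ or $12$ gives every integer from $3$ to $18$, and so
gives $26-q$.

\smallskip
(b) \emph{Let $T=T_5$, and let $L$ contain a vector of norm $d$ that is $B$-orthogonal to $T$. If
$5\nmid d$ or $d\in\{15,35\}$, then $n<d$.} Indeed, $T$ misses $n-d$ and $n-4d$, and
$n\equiv\pm10\pmod{25}$. If $n\not\equiv d\pmod{25}$, then $n-d$ is prime to $5$ or
$\equiv\pm5\pmod{25}$, so it is negative. If $n\equiv d\pmod{25}$, then
$n-4d\equiv\pm5\pmod{25}$, so $n<4d$. Now $n-d$ is a multiple of $25$ below $105$, and again it
must be negative.

\smallskip
The first bound for $n$ applies when $m$ is small.

\begin{Lem}\label{small}
If $m<8t$, then $n<m$. If $T=T_4$, then $n<m/2$.
\end{Lem}

\begin{proof}
Let $T=T_4$, so that $n\equiv14\pmod{16}$, and suppose $2n>m$. If $m\equiv7\pmod8$, write
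$4n-m=X^2+2Y^2+4Z^2$. If $m\equiv3\pmod8$, write $2n-m=X^2+2Y^2+2Z^2$. The left side is
$\equiv1\pmod8$ in each case, so $X$ is odd and $Y,Z$ are even. With $\xi=(X+\sqrt{-m})/2$, the
number $n$ is the norm of $\xi e_1+\frac Y2e_2+\frac Z2e_3$ or of $Ye_1+\xi e_2+\frac Z2e_3$,
respectively.

For the other lattices suppose $n\ge m$. By \eqref{sub}, $T$ misses $n-km$ for $0\le k\le6$.

If $T=T_3$, this is impossible, because $n-m$ is odd.

If $T=T_2$ or $T_5'$, then $n\equiv7\pmod8$ and $n-2m\equiv1\pmod4$, so $n<2m$. Thus $n-m$ is a
multiple of $4$ below $m\le55$, and it must be $28$. As $n$ is square-free, $(m,n)=(43,71)$ or
$(51,79)$. But then $71=7^2+2N(\omega)$ or $79=7^2+2N(1+\omega)$.

If $T=T_5$, then (b), applied to $\sqrt{-m}\,e_1$, leaves only $m=55$. One of $n-55$ and $n-110$
is $\equiv5\pmod{25}$, which forces $n=65$. But $65=N(2+\omega)+5\cdot3^2$.

Finally let $T=T_4'$. Two of the numbers $n-km$ with $0\le k\le3$ are $\equiv0,1\pmod4$. Unless
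$7$ divides both $m$ and $n$, one of these two is prime to $7$, and (D) gives $n<3m\le165$. If
$m=35$ and $n=7r$, then $r-5k$ is a nonzero square modulo $7$ for three values of $k$ in
$\{0,\dots,6\}$. These values are not $0,3,6$, since $\{1,2,4\}$ is not an arithmetic progression
modulo $7$. So for one of them $n-35k\not\equiv1\pmod3$, and (D) gives $n<210$. As $T$ represents
$203$ and $182-35$, we again have $n\le165$. Hence $n$ and $n-m$ both lie in $E$, and $(m,n)$ is
one of
\[
    (35,42),\quad(35,70),\quad(35,119),\quad(39,130),\quad(51,130).
\]
In the first case $n=2N(3+\omega)$. In the others $n-2m$ is $0$, $49$, $52$ or $28$, and $T$
represents it.
\end{proof}

\Case{III-1} $q\le t$. Then $m<4t$, and Lemma \ref{small} leaves three possibilities. If $T=T_3$,
$n=26$ and $8\le q\le10$, we apply (a). If $T=T_5$, $n=35$ and $m=39$, then $n=N(4+\omega)+5$. If
$T=T_4'$, $n=21$ and $m=23$, then $n=3^2+2N(\omega)$.

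\medskip
Assume now that $q>t$. Take $v\in L$ of norm $t$, let $w$ be a shortest vector of $v+T$, and put
\[
    s=H(w)\le t,\qquad b=2B(w,e_2)\in\Z,\qquad c=2B(w,e_3)\in\Z.
\]
Minimality gives $|2B(w,x)|\le H(x)$ for all $x\in T$. By \eqref{cs}, $H(w,e_1)$ is an integer,
so it is $0$. After a change of basis we may assume $0\le b\le2$ and $0\le c\le a$. (If $\eps=0$,
change the signs of $e_2$ and $e_3$ separately. If $\eps=1$, change them together, and replace
$e_3$ by $e_2-e_3$ if necessary.) The norms in $w+T$ are the numbers $s+P(x,y,z)$, where
\[
    P(x,y,z)=x^2+2y^2+2\eps yz+az^2+by+cz .
\]
So $n-s$ is not a value of $P$. In particular it is not in
\[
    A_b=\{x^2+2y^2+by: x,y\in\Z\}.
\]
If $b$ and $c$ are both even, then $(T+\Z v,B)$ is classical and represents $n$ by (A). Two cases
remain.

\Case{III-2} $b=1$. By \eqref{cs} we have $m\le8s-1$. So Lemma \ref{small} gives $n\le8s-2$, and
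$n<4s$ if $T=T_4$. The set $A_1$ consists of the sums of a square and a triangular number. It
contains $64$ and all integers from $0$ to $57$ except
\[
    8,\ 13,\ 18,\ 20,\ 23,\ 27,\ 33,\ 34,\ 38,\ 41,\ 43,\ 47,\ 48 .
\]
For $T=T_3,T_4,T_5$, Table \ref{odd} lists the possible $n-s$. Its last column gives, for
$c=0,1,\dots,a$ in turn, a value of $az^2+cz$ whose subtraction takes the numbers in the
preceding column into $A_1$. So $n-s$ is always a value of $P$.

\begin{table}[ht]
\small
\begin{tabular}{c|l|l|l|l}\hline
$T$ & $n$ & $n-s$ & not in $A_1$ & subtrahends\\ \hline
$T_3$ & 26, 42, 58, 74 & 16--22, 32--36, 48--50, 64 & 18, 20, 33, 34, 48 & 3; 4; 8; 18\\
$T_4$ & 30, 46 & 16--22, 32--34 & 18, 20, 33, 34 & 4; 3; 2 or 6; 1 or 10; 8\\
$T_5$ & 35, 65 & 25--30, 55, 56 & 27 & 5; 6; 3; 2; 1; 10\\ \hline
\end{tabular}
\vspace{1ex}
\caption{The case $b=1$}\label{odd}
\end{table}

For the other three lattices $s\le7$ and $n\in\{21,23,31,35,39,42,47\}$. The conditions
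$n\le8s-2$ and $n-s\notin A_1$ leave $(n,s)=(21,3)$, $(23,5)$ and $(39,6)$. Since $n<m<8s$, the
number $n-s-q$ then lies in $\{12\}$, $\{8,9,10\}$ and $\{21,22\}$, respectively. Each of these
has the form $x(x+1)+y(2y+1)$, so $n=H(w+(x+\omega)e_1+ye_2)$.

\Case{III-3} $b\in\{0,2\}$ and $c$ is odd. If $T=T_2$, exchanging $e_2$ and $e_3$ returns us to
Case III-2. For the other five lattices we obtain a second bound by doubling $w$.

\begin{Lem}\label{double}
If $T=T_4'$, then $n=21$ and $m\le14s$. If $T=T_3$, $T_4$, $T_5$ or $T_5'$, then $n<4s-b$.
Moreover, $c\ne5$ if $T=T_5$.
\end{Lem}

\begin{proof}
The vector $u=2w-\frac b2e_2$ has norm $4s-b$ and is $B$-orthogonal to $e_1$ and $e_2$. The
number $k=B(u,e_3)=c-\eps b/2$ is an integer. Put $f=e_3/a$ if $\eps=0$, and
$f=(2e_3-e_2)/(2a-1)$ if $\eps=1$. Then $u-kf$ is $B$-orthogonal to $T$ and has norm
$d=4s-b-k^2H(f)$. Hence $H(u+x)=d+H(kf+x)$ for $x\in T$, and
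\begin{equation}\label{coset}
    \text{no vector of }\pm kf+T\text{ has norm }n-d .
\end{equation}

\emph{The diagonal lattices.} Let $c\in\{1,3\}$ and suppose $n\ge4s-b$. The positive integer
\[
    a(n-d)=a(n-4s+b)+c^2
\]
is congruent to $c^2$ modulo $a$, and it is odd if $a=3$ or $4$. By Table \ref{dickson} it equals
$Z^2+ax^2+2ay^2$. Changing the sign of $Z$ if necessary, we have $Z=az+c$. Then $n-d$ is the norm
of $cf+xe_1+ye_2+ze_3$, contrary to \eqref{coset}.

If $a=c=5$, then $u-e_3\in L$ is $B$-orthogonal to $T$ and has norm $d$. Since
$2v\in(u-e_3)+\frac b2e_2+e_3+2T$, we have $40=d+X^2+2Y^2+5Z^2$ with $X$ even and $Z$ odd. If
$5\mid d$, then $5$ divides $X$ and $Y$, so $X=Y=0$ and $d=35$. Thus (b) applies and gives
$n<d\le35$, whereas $n\ge35$.

\smallskip
For $\eps=1$ put $\delta=2a-1$, and let $T^\#$ be the dual lattice of $T$. The group $T^\#/T$ is
cyclic of order $\delta$ and is generated by $f$. The norms in $jf+T$ lie in $2j^2/\delta+\Z$,
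and $n-d\in2k^2/\delta+\Z$. If $k$ is prime to $\delta$, then $j^2\equiv k^2$ implies
$j\equiv\pm k\pmod\delta$, and so \eqref{coset} says that $T^\#$ misses $n-d$. Also, $k$ is odd if
$b=0$ and even if $b=2$, so $\delta d\equiv2\pmod4$.

\smallskip
\emph{The lattice $T_5'$.} Suppose $n\ge4s-b$. As $n\equiv3\pmod4$, the integer $9(n-d)$ is
positive and $\equiv1\pmod4$. In the coordinates \eqref{cubic} we have $f=(0,\frac13,-\frac13)$.
If $k=0$, then $n-d\to T$. If $k=3$, write $n-d=X^2+Y^2+Z^2$ with $3\nmid Y$, and choose the sign
of $Y$ so that $Y\not\equiv Z\pmod3$. Then $(X,Y,Z)\in\pm3f+T$. If $3\nmid k$, then
$9(n-d)\equiv2\pmod3$, so we can write $9(n-d)=(3X)^2+Y^2+Z^2$ with $Y\equiv-Z\pmod3$. Then
$(X,\frac Y3,\frac Z3)\in T^\#$. Each case contradicts \eqref{coset}.

\smallskip
\emph{The lattice $T_4'$.} The number $H(w,e_2)$ lies in $\Z[\sqrt{-m}]$ and has norm at most
$14<m$, so it is real. As $c$ is odd, it follows that $N(H(w,2e_3-e_2))\ge m$. Since
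$H(2e_3-e_2)=14$, we get $m\le14s$.

Let $k\ne0$. Twice the form of $T$ is $2x^2+(2y+z)^2+7z^2$, and $-2$ is not a square modulo $7$.
So a vector of $T$ whose norm is divisible by $7$ has $x\equiv2y+z\equiv0\pmod7$, and it lies in
$7T^\#$. Hence $T$ misses $49(n-d)$. The same argument with $2u$ in place of $u$ shows that $T$
misses $49(n-4d)$. Each of these two integers is $7$ times a nonzero square modulo $7$, and
modulo $4$ they are $n+2$ and $n$. By (D), either $n<d<28$, or $n\equiv1\pmod4$ and $n<4d<112$.
The list $E$ gives $n=21$.

Let $k=0$. Then $(b,c)=(2,1)$ and $d=4s-2$, and $T$ misses $n-d$ and $n-4d$. If $s\le4$, then
$m\le55$, so $n<55$ by Lemma \ref{small}. Since $2v\in u+T$, we have $28-d\to T$, which excludes
$s=5$. If $s=6$ or $7$, then $d$ is prime to $21$, and (D) gives $n<4d\le104$ as follows. When
$7\mid n$, both $n-d$ and $n-4d$ are prime to $7$, and one of them is $\equiv0,1\pmod4$. When
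$7\nmid n$, we have $n\equiv1\pmod3$, so neither is $\equiv1\pmod3$, and one of them is prime
to $7$. Thus in all cases $n\in E$, and $n-d$ is negative or in $E$. This forces $n=21$ or
$(n,s)=(35,4)$, and in the latter case $n-s=31=P(0,1,-3)$.
\end{proof}

Lemma \ref{double} leaves $n=26$ for $T_3$, $n=30$ or $46$ for $T_4$, $n=35$ for $T_5$, $n=23$
for $T_5'$, and $n=21$ for $T_4'$. For $T_5'$ we get $n-s=16$, or $n-s=17$ with $b=0$, and so
$n-s\in A_b$. For the diagonal lattices, Table \ref{even} writes each possible $n-s$ outside $A_b$
as an element of $A_b$ plus a value of $az^2+cz$, with one exception marked $*$.

\begin{table}[ht]
\small
\begin{tabular}{c|c|l|l|l|l}\hline
$T$ & $b$ & $n-s$ & not in $A_b$ & $c=1$ & $c=3$\\ \hline
$T_3$ & 0 & 16--19 & none & & \\
      & 2 & 16--18 & 17, 18 & $13+4$, $16+2$ & $*$, $12+6$\\ \hline
$T_4$ & 0 & 16--22, 32--34 & 20, 21 & $17+3$, $18+3$ & $19+1$, $11+10$\\
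      & 2 & 16--21, 32, 33 & 17, 18, & $12+5$, $13+5$, & $16+1$, $8+10$,\\
      &   &                & 19, 32  & $16+3$, $29+3$  & $12+7$, $25+7$\\ \hline
$T_5$ & 0 & 25, 26 & 26 & $22+4$ & $24+2$\\
      & 2 & 25 & none & & \\ \hline
\end{tabular}
\vspace{1ex}
\caption{The case of even $b$ and odd $c$}\label{even}
\end{table}

In the exceptional case $(b,c,s)=(2,3,9)$. Bessel's inequality for $w$ and the orthogonal vectors
$e_2,e_3$ gives $9\ge\frac12+\frac{9+m}{12}$, so $m\le93$. Also $m>26$ by Lemma \ref{small}. Hence
$8\le q\le23$, and (a) applies.

It remains to treat $T_4'$ and $n=21$. Since $15\le m\le14s$, we have $14\le21-s\le19$. Adding
squares to the values
\begin{align*}
    &0,\quad P(0,0,-1)=3,\quad P(0,0,-2)=14 &&\text{if } c=1,\\
    &0,\quad P(0,0,-1)=1,\quad P(0,0,-2)=10 &&\text{if } c=3
\end{align*}
gives all of $14,\dots,19$, except $17$ if $c=1$ and except $15,18$ if $c=3$. If $b=0$, then
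$17,18\in A_0$, and $P(2,1,1)=15$ for $c=3$. If $(b,c)=(2,3)$, then $P(x,2,-2)=x^2+14$ gives $15$
and $18$. So only $(b,c,s)=(2,1,4)$ is left. Here $m\le55$, so $m\ge23$ by Lemma \ref{small}, and
for each such $m$ one of $12,13,14,21$ has the form $x(x+1)+q$. The vectors $w+e_3$, $2e_2$,
$w-e_3$, $0$ are orthogonal to $e_1$ and have norms $9,8,7,0$. Hence $21\to L$.

\medskip
Every case has led to a contradiction, so $L$ is universal.

\begin{Rmk}
The hypothesis $13\to L$ was used only in Case II-3. It cannot be omitted there, because $L_0$
represents $S$ and misses $13$.
\end{Rmk}

We can now prove the criterion of Kim, Kim and Park for each field.

\begin{Thm}[{\cite[Theorem 1]{KKP}}]\label{thm}
A Hermitian lattice $L$ over $\Q{-m}$ is universal provided that it represents the numbers listed
for $m$ below.
\begin{center}
\upshape\small
\begin{tabular}{l|l||l|l}\hline
$m$ & critical numbers & $m$ & critical numbers\\ \hline
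3, 11  & 1, 2          & 10, 31         & 1, 2, 3, 5, 6, 7\\
1, 7   & 1, 3          & 13, 14         & 1, 2, 3, 5, 6, 7, 10\\
2      & 1, 5          & 39             & 1, 2, 3, 5, 6, 7, 13\\
5, 19  & 1, 2, 3       & 35, 43, 51, 59 & 1, 2, 3, 5, 6, 7, 10, 14\\
6      & 1, 2, 3, 5    & 55             & 1, 2, 3, 5, 6, 7, 10, 15\\
15, 23 & 1, 2, 3, 5, 7 & all others     & 1, 2, 3, 5, 6, 7, 10, 14, 15\\ \hline
\end{tabular}
\end{center}
\end{Thm}

\begin{proof}
Write $L=\qf1\perp M$, and let $R$ be the set of values of $M$. For $m=1,2,3,7,11$, the second
listed number is not a norm from $\calO$. So $R$ contains a positive integer not exceeding it, and
(B) applies.

For every other $m$ it suffices to show that $L$ represents $S$. This follows from (A) if
$m\not\equiv3\pmod4$, and from Cases I--III otherwise. Since $2\to L$, the set $R$ contains $1$ or
$2$, and $R$ is closed under multiplication by norms from $\calO$.

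For $m=5,19$, the argument at the start of Case I shows that $L$ contains $\qf{1,2}$ or
$\qf{1,1,3}$. The first is universal by (B). The second represents $S$, because $5$ is a norm and
$6=5+1$, $15=5\cdot3$.

In the remaining rows, each unlisted element of $S$ is a norm from $\calO$, apart from $15$ for
$m=31,39$ and the numbers below. In each sum the first term is a norm, and for each number at
least one of the second terms lies in $R$.
\[
\begin{array}{ll@{\qquad}ll}
    m=6:  & 14=10+4=6+8,        & m=23: & 10=9+1=8+2,\\
    m=10: & 15=14+1=11+4=10+5,  &       & 14=8+6=12+2,\\
    m=13: & 15=14+1=13+2,       &       & 15=12+3=9+6=8+7,\\
    m=15: & 14=10+4=6+8,        & m=39: & 14=10+4=12+2,\\
    m=43: & 15=11+4=13+2.       &       &
\end{array}
\]
For the number $15$ we have used $5\to L$ when $m=10$, and $7\to L$ when $m=23$.

Finally let $m=31$ or $39$. Since $10$ is a norm, $15\to L$ as soon as $R$ meets
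$U=\{5,6,11,14,15\}$. If $1\in R$, then $3\to L$ shows that $M$ contains $\qf{1,h}$ with $h\le3$.
This represents $5$ if $h=1$, and $6$ if $h=2$. If $h=3$, it represents $8+3$ for $m=31$ and
$12+3$ for $m=39$.

If $1\notin R$, then $M$ contains $e_2$ of norm $2$. A real binary lattice containing $e_2$, of
determinant $2,5,6,7,8,10,13$ or $14$, represents $6,15,5,14,6,5,11$ or $15$, respectively. Since
$5\to L$, we may assume that $M$ contains $v'$ of norm $4$. If $H(v',e_2)$ is not real, then
$m=31$ and one of $v'\pm e_2$ has norm $5$. If it is real, then $\Z e_2+\Z v'$ has determinant
$8$, $7$ or $4$, so we may assume that $M$ contains $\qf{2,2}$. Since $7\to L$, we may also assume
that $M$ contains $v''$ of norm $3$ or $7$. As $q>7$, Bessel's inequality shows that $v''$ has a
real inner product with one of the two basis vectors of $\qf{2,2}$. Together they span a real
lattice of determinant $2,5,6,10,13$ or $14$. So $R$ meets $U$.
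\end{proof}

Every row of the table is contained in $S\cup\{13\}$, which gives the following.

\begin{Cor}[The fifteen theorem for Hermitian lattices \cite{KKP}]\label{cor}
Over any imaginary quadratic field, a positive definite integral Hermitian lattice that represents
$1,2,3,5,6,7,10,13,14$ and $15$ represents every positive integer.
\end{Cor}

\begin{thebibliography}{99}

\bibitem{Bh} M. Bhargava, \emph{On the Conway--Schneeberger fifteen theorem}, Quadratic forms and
their applications (Dublin, 1999), Contemp. Math. \textbf{272}, Amer. Math. Soc., 2000, 27--37.

\bibitem{BH} M. Bhargava and J. Hanke, \emph{Universal quadratic forms and the 290-theorem},
preprint.

\bibitem{BI} H. Brandt and O. Intrau, \emph{Tabellen reduzierter positiver tern\"arer
quadratischer Formen}, Abh. S\"achs. Akad. Wiss. Math.-Nat. Kl. \textbf{45} (1958), no.~4.

\bibitem{Co} J. H. Conway, \emph{Universal quadratic forms and the fifteen theorem}, Contemp. Math.
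\textbf{272}, Amer. Math. Soc., 2000, 23--26.

\bibitem{D27} L. E. Dickson, \emph{Integers represented by positive ternary quadratic forms},
Bull. Amer. Math. Soc. \textbf{33} (1927), 63--70.

\bibitem{D39} L. E. Dickson, \emph{Modern Elementary Theory of Numbers}, University of Chicago
Press, 1939.

\bibitem{EK} A. G. Earnest and A. Khosravani, \emph{Universal binary Hermitian forms}, Math. Comp.
\textbf{66} (1997), 1161--1168.

\bibitem{Iw} H. Iwabuchi, \emph{Universal binary positive definite Hermitian lattices}, Rocky
Mountain J. Math. \textbf{30} (2000), 951--959.

\bibitem{Ka} I. Kaplansky, \emph{The first nontrivial genus of positive definite ternary forms},
Math. Comp. \textbf{64} (1995), 341--345.

\bibitem{KKP} B. M. Kim, J. Y. Kim and P.-S. Park, \emph{The fifteen theorem for universal
Hermitian lattices over imaginary quadratic fields}, Math. Comp. \textbf{79} (2010), 1123--1144.
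We follow the version arXiv:0710.4991.

\bibitem{KP} J.-H. Kim and P.-S. Park, \emph{A few uncaught universal Hermitian forms}, Proc. Amer.
Math. Soc. \textbf{135} (2007), 47--49.

\bibitem{Ko} S. D. Kominers, \emph{On universal binary Hermitian forms}, Integers \textbf{9}
(2009), 9--15.

\bibitem{KR} J. Kr\'asensk\'y and G. Romeo, \emph{Escalations and criteria over real quadratic
fields}, arXiv:2608.12648.

\bibitem{Pa} P.-S. Park, \emph{Simple proofs for universal binary Hermitian lattices},
arXiv:0803.3695.

\bibitem{Ra} S. Ramanujan, \emph{On the expression of a number in the form
$ax^2+by^2+cz^2+du^2$}, Proc. Cambridge Philos. Soc. \textbf{19} (1917), 11--21.

\bibitem{Su} Z.-W. Sun, \emph{On universal sums of polygonal numbers}, Sci. China Math.
\textbf{58} (2015), 1367--1396.

\end{thebibliography}

\end{document}
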